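\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\bZ{{\mathbb Z}}
\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\newcommand\bla{{\boldsymbol\lambda}}
\newcommand\bal{{\boldsymbol\alpha}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sgn{\operatorname{sgn}}

\begin{document}

\title[Tensor squares for reflection groups]
{Tensor squares for classical Weyl groups and imprimitive reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Notation and preliminary results}

This section collects what is needed about symmetric groups and wreath
products. It ends with the statement of a tensor square theorem for the
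Weyl groups of types B and D. Apart from Lemma \ref{pack}, the
preliminary material is standard or quoted; see \cite{M}, \cite{St} and
\cite{LS}.

For a partition $\la$ we write $|\la|$ for its size, $\ell(\la)$ for its
number of rows, $\la'$ for its transpose, $S^\la$ for the complex Specht
module and $s_\la$ for the Schur function. The sum $\la+\mu$ is taken row
by row, and $\la\cup\mu$ consists of the rows of $\la$ and those of $\mu$.
Thus $(\la+\mu)'=\la'\cup\mu'$. The staircase $(k,k-1,\dots,1)$ is denoted
by $\delta_k$, and its size by $T_k$.

We write $\la\in\prod\mu_i$ if $s_\la$ occurs in $\prod s_{\mu_i}$. A
triple $(\sigma,\tau,\nu)$ of partitions of the same size is
\emph{positive} if $S^\nu$ occurs in $S^\sigma\otimes S^\tau$. Positivity
is unchanged when the entries are permuted, or when two of them are
transposed. The triple $(\sigma,\sigma,(|\sigma|))$ is always positive.

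\begin{lemma}\label{semi}
{\rm(1)} If $\la\in\prod\mu_i$ and $\tilde\la\in\prod\tilde\mu_i$, with
the same index set, then $\la+\tilde\la\in\prod(\mu_i+\tilde\mu_i)$ and
$\la\cup\tilde\la\in\prod(\mu_i\cup\tilde\mu_i)$.

{\rm(2)} Combining two positive triples entry by entry, according to any
of the patterns
$$(+,+,+),\qquad(\cup,\cup,+),\qquad(+,\cup,\cup),\qquad(\cup,+,\cup),$$
gives a positive triple.
\end{lemma}

The statements involving only sums are the semigroup properties of
\cite{Z} and \cite{CHM}. The others follow by transposition. The method of
applying (2) to diagrams assembled from staircases is due to Luo and
Sellke \cite{LS}. The one deep result used in our main construction is
Saxl's conjecture, which is now a theorem. We quote it from the recent
preprint \cite{Sl}.

\begin{theorem}\label{saxl}
The triple $(\delta_k,\delta_k,\gamma)$ is positive for every $k$ and every
partition $\gamma$ of $T_k$.
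\end{theorem}

Fix $m\ge2$ and put $X=\bZ/m\bZ$. Let $G=G(m,1,n)$ be the group of
$n\times n$ monomial matrices whose nonzero entries are $m$-th roots of
unity. For $x\in X$, let $\eta_x(w)$ be the $x$-th power of the product of
the nonzero entries of $w$. Let $\sgn(w)$ be the sign of the underlying
permutation. The irreducible representations of $G$ are indexed by the
families of partitions $\bla=(\la^x)_{x\in X}$ of total size $n$. The
module $V_\bla$ is induced from the representation
$\bigotimes_x(\eta_x\otimes S^{\la^x})$ of $\prod_xG(m,1,|\la^x|)$.

The weights of the diagonal subgroup on $V_\bla$ are the sequences in
$X^n$ which contain each $x$ exactly $|\la^x|$ times. A scalar matrix
$\zeta$ acts by $\zeta^{c(\bla)}$, where
$$c(\bla)=\sum_x|\la^x|\,x\in X.$$
Tensoring with $\eta_y$ translates the indices of $\bla$ by $y$, and
tensoring with $\sgn$ transposes every $\la^x$.

A pair $e=(x,y)\in X\times X$ will be called an \emph{edge} of
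\emph{color} $y-x$. A \emph{labeling} $\Delta$ assigns to each edge a
triple $\Delta(e)=(\sigma_e,\tau_e,\nu_e)$ of partitions of the same size.
It is a \emph{labeling for} $(\bla,\bal)$ if all these triples are
positive and, for all $x,y,z\in X$,
\begin{gather}
\la^x\in\prod_{v}\sigma_{(x,v)},\qquad
\la^y\in\prod_{v}\tau_{(v,y)},\label{vertex}\\
\alpha^z\in\prod_{v}\nu_{(v,v+z)}.\label{color}
\end{gather}

\begin{proposition}\label{mackey}
There is a decomposition $\End V_\bla=\bigoplus_\Delta M_\Delta$ into
$G$-submodules, indexed by labelings, such that $M_\Delta$ contains
$V_\bal$ whenever $\Delta$ is a labeling for $(\bla,\bal)$.
\end{proposition}

\begin{proof}
The space $\End V_\bla$ is the sum of the spaces
$\Hom(V_{\mathbf x},V_{\mathbf y})$ over pairs of weight spaces. Such a
summand has weight $\mathbf y-\mathbf x$. Its stabilizer in $S_n$ is
$\prod_eS_{n_e}$, where $n_e=\#\{i:(x_i,y_i)=e\}$. Under this stabilizer,
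take the $\bigotimes S^{\sigma_e}$-isotypic part of $V_{\mathbf x}$ and
the $\bigotimes S^{\tau_e}$-isotypic part of $V_{\mathbf y}$. In the space
of linear maps between them take the $\bigotimes S^{\nu_e}$-isotypic part.
Let $M_\Delta$ be the sum of these spaces over all pairs
$(\mathbf x,\mathbf y)$ with $n_e=|\nu_e|$.

Then $M_\Delta$ is a multiple of the module induced from
$\bigotimes_{(x,y)}(\eta_{y-x}\otimes S^{\nu_{(x,y)}})$. It is nonzero if
the triples are positive and (\ref{vertex}) holds. By induction in stages,
(\ref{color}) then says that it contains $V_\bal$.
\end{proof}

The next lemma distributes a diagram among \emph{bins} of prescribed
capacities, with nothing left over. It is here that $m\ge2$ is essential.

\begin{lemma}\label{pack}
Let $I_x$, $x\in X$, be disjoint finite sets with $L$ elements in all.
Give each element $i$ an integer capacity $b_i\ge0$, and let $\beta$ be a
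nonempty partition of $\sum b_i$. Suppose that two of the sets $I_x$
contain an element of capacity at least $L\ell(\beta)$. Then there are
partitions $\gamma_i$ of $b_i$ such that
$$\beta\in\prod_{x\in X}\Big(\sum_{i\in I_x}\gamma_i\Big).$$
\end{lemma}

\begin{proof}
Let $i_1\in I_{x_1}$ and $i_2\in I_{x_2}$ be the two large bins, with
$x_1\ne x_2$. Call the other bins ordinary. List the boxes of $\beta$
column by column, and cut the list into consecutive segments, in this
order:
\begin{itemize}
\item for each ordinary $i\in I_{x_1}$, a segment of length $b_i$ assigned
to $i$, followed by a buffer assigned to $i_2$;
\item a buffer assigned to $i_2$, and then one assigned to $i_1$;
\item for each ordinary $i\notin I_{x_1}$, a buffer assigned to $i_1$,
followed by a segment of length $b_i$ assigned to $i$.
\end{itemize}
Each large bin has fewer than $L$ buffers. So their lengths can be chosen
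to be at least $\ell(\beta)$, and to add up to its capacity.

No column has boxes on both sides of a buffer. Hence a column which meets
an ordinary segment can meet, besides it, only the adjacent buffers. Any
other column meets only $i_1$ and $i_2$. In either case it meets at most
one bin from each $I_x$. Suppose column $j$ has $l_{ji}$ boxes in bin $i$.
For each $x$ the partition $\sum_{i\in I_x}(1^{l_{ji}})$ has at most one
column, so
$$(1^{\beta'_j})\in\prod_x\Big(\sum_{i\in I_x}(1^{l_{ji}})\Big).$$
Add these relations over $j$ by Lemma \ref{semi}(1), and put
$\gamma_i=\sum_j(1^{l_{ji}})$.
\end{proof}

We call $\gamma_i$ the \emph{content} of the bin $i$.

\medskip
Let $U$ be an irreducible representation of a finite group. The center of
the group acts trivially on $\End U=U\otimes U^*$. We say that $U$ is
\emph{universal} if $\End U$ contains every irreducible representation
which is trivial on the center.

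Heide, Saxl, Tiep and Zalesski \cite{HSTZ} proved that the Steinberg
representation of a finite simple group of Lie type is universal, except
for certain unitary groups. The tensor square conjecture, recorded in
\cite{PPV}, asks for a universal representation of $S_n$. Partial results
were obtained in \cite{PPV}, \cite{I}, \cite{LS} and \cite{HR}. The recent
preprint \cite{O} proves that $S_n$ has a universal representation for
every $n\ne2,4,9$. This settles type A of the following question.

\begin{problem}\label{prob}
Which finite reflection groups have a universal representation?
\end{problem}

The representations of a Weyl group are self-dual, so in that case
$\End U$ is the tensor square of $U$. The next section proves the
following.

\begin{theorem}\label{weyl}
For all sufficiently large $n$, the Weyl groups of types $B_n$ and $D_n$
each have an irreducible representation whose tensor square contains every
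irreducible representation trivial on the center. For $B_n$ this also
holds for every even $n\ne4,8,18$.
\end{theorem}

The closest earlier work beyond type A is \cite{CGO}. It formulates
versions of Saxl's conjecture for Coxeter groups, in which the staircase
is replaced by a sum of irreducible representations, and verifies them in
the exceptional types. Theorem \ref{weyl} uses a single irreducible
representation, and covers every large rank. I know of no earlier answer
to Problem \ref{prob} in large rank outside type A.

\section{The imprimitive case}

Let $p$ divide $m$, and let $Y$ be the subgroup of $X$ of order $p$. The
reflection group $G(m,p,n)$ is the common kernel of the $\eta_y$ with
$y\in Y$. Put
$$h=m/\gcd(p,n),$$
and let $m_1$ be the largest divisor of $m$ all of whose prime factors
divide $h$. Our main result answers Problem \ref{prob} for all these
groups in large rank.

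\begin{theorem}\label{main}
For every $m\ge2$ there is an integer $n_0(m)$ with the following
property. If $p\mid m$ and $n\ge n_0(m)$, then $G(m,p,n)$ has a universal
representation if and only if
\begin{equation}\label{cond}
h\le3\qquad\text{or}\qquad n\equiv0,\pm1\pmod{m_1}.
\end{equation}
The condition is necessary for every $n\ge3$.
\end{theorem}

For $G(m,1,n)$ the condition reads $n\equiv0,\pm1\pmod m$. It always holds
when $m=2$. Since the Weyl groups of types $B_n$ and $D_n$ are $G(2,1,n)$
and $G(2,2,n)$, this gives the first assertion of Theorem \ref{weyl}. The
bound $n_0(m)$ from the proof is effective but very large, and we do not
determine all the exceptions in small rank.

Write $G'=G(m,p,n)$ and assume $n\ge3$. We use two facts. First, the
elements of $Y$ killed by $n$ form the subgroup $hX$. Second, for
$G$-modules $V$ and $\tilde V$, Frobenius reciprocity gives
\begin{equation}\label{cliff}
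\Hom_{G'}(V,\tilde V)=\bigoplus_{y\in Y}\Hom_G(V\otimes\eta_y,\tilde V).
\end{equation}

\medskip
\noindent{\bf Necessity.}\quad
Let $U$ be universal for $G'$. Choose $V_\bla$ containing $U$, and put
$f(x)=|\la^x|$. Given $z\in X$, choose $V_\bal$ having the weight
$(z,\dots,z,(1-n)z)$. Scalars act trivially on $V_\bal$, so its
$G'$-constituents occur in $\End U$, and hence in $\End V_\bla$. By
(\ref{cliff}), $V_\bal\otimes\eta_y$ occurs in $\End V_\bla$ for some
$y\in Y$. Scalars act trivially on this module too, so $y\in hX$.

Put $\tilde z=z+y$. Two weights of $V_\bla$ differ by $\tilde z$ in at
least $n-1$ coordinates. Therefore
\begin{equation}\label{var}
\sum_x|f(x+\tilde z)-f(x)|\le2.
\end{equation}
Thus every residue class modulo $h$ contains a $\tilde z$ satisfying
(\ref{var}).

Suppose $h\ge4$, and take such elements $\tilde z_1\equiv1$ and
$\tilde z_2\equiv2$ modulo $h$. Summing $f$ over the fibers of
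$X\to\bZ/m_1\bZ$ preserves (\ref{var}). The element $\tilde z_1$ is a unit
modulo $m_1$. After dividing by it, we have a function on $\bZ/m_1\bZ$,
with sum $n$, satisfying (\ref{var}) for the shifts $1$ and $k$, where
$k\equiv2\pmod h$. Since $h\mid m_1$ and $h\ge4$, we can take
$2\le k\le m_1-2$.

By the inequality for the shift $1$, this function is a constant plus the
characteristic function of an arc. The length $l$ of the arc satisfies
$0\le l<m_1$ and $l\equiv n\pmod{m_1}$. For the shift $k$, the left side
of (\ref{var}) equals $2\min(k,m_1-k,l,m_1-l)$. Hence $l\in\{0,1,m_1-1\}$,
and (\ref{cond}) holds.

\medskip
\noindent{\bf The sizes.}\quad
Assume (\ref{cond}) from now on. Let $X_1\subset X$ be the subgroup of
order $m_1$, and let $z_1$ be a generator. Put
$$Z=\begin{cases}X_1&\text{if } n\equiv0,\pm1\pmod{m_1},\\
\{0,z_1,-z_1\}&\text{otherwise.}\end{cases}$$
The image of $z_1$ generates $X/hX$, so (\ref{cond}) gives $Z+hX=X$.

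Let $a=\lfloor n/m\rfloor$, and let $l$ be the least nonnegative residue
of $n$ modulo $m_1$. Let $E\subset X$ consist of the $l$ elements
$0,z_1,\dots,(l-1)z_1$, together with enough of the other cosets of $X_1$
to make $|E|=n-ma$. Write $\ep_x$ for the characteristic function of $E$.
By the choice of $Z$,
\begin{equation}\label{almost}
\#\{x\in E: x+z\notin E\}\le1\qquad\text{for all } z\in Z.
\end{equation}
The partition $\la^x$ will have size $a+\ep_x$.

We fix four constants which depend only on $m$. Put $K=100m^2$. Choose
$N_0\ge2m$, and then $N_1\ge N_0$, so that
\begin{align}
\frac1{4K}\Big(\frac N{2m}-1\Big)&\ge m(6\log_3N+8K+1)N^{7/8}
&&\text{for } N\ge N_0,\label{N0}\\
N^{7/8}&\ge 2m+N_0+2N^{3/4}&&\text{for } N\ge N_1.\label{N1}
\end{align}
Put $B=mN_1$. In what follows $n$ is large in terms of these constants.

Let $t_i=T_{2^i}$. Then $t_0=1$ and $3t_i\le t_{i+1}<4t_i$. Let $r$ be the
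largest index with $t_r\le a/K$, so that $t_r>a/(4K)$. By the greedy
algorithm, every integer $q\ge0$ has an expansion
\begin{equation}\label{digits}
q=\sum_{i=0}^re_i(q)t_i,\qquad e_r(q)=\lfloor q/t_r\rfloor,\qquad
0\le e_i(q)\le3\quad(i<r).
\end{equation}
Choose $d\in\{2^r,2^r+1\}$ with $d\equiv a\pmod2$. For large $n$ we have
$d\ge B$.

\medskip
\noindent{\bf The representation.}\quad
Suppose that $\mu$ contains the $d\times d$ square, and that $\theta$ and
$\phi$ are contained in that square. Then
\begin{equation}\label{commute}
(\mu+\theta)\cup\phi=(\mu\cup\phi)+\theta,
\end{equation}
because adding $\theta$ changes only the first $d$ rows, while the rows of
$\phi$ can be inserted below them. In particular, if $\mu$ is
self-conjugate then so is $(\mu+\theta)\cup\theta'$.

For $\ep\in\{0,1\}$ put
$$\omega_\ep=(\delta_{2d}+\delta_d)\cup(\delta_d+(\ep)).$$
The diagram $\omega_0$ is self-conjugate. So is $\omega_1$, which is
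obtained from it by adding the box $(d+1,d+1)$. For $\pi\in\{(2),(1,1)\}$
and $0\le u\le B$, put
$$\kappa(\ep,\pi,u)=
\big(\omega_\ep+\pi+\delta_{B-1}+(1^{B-u})\big)\cup\pi'\cup\delta_B.$$
These diagrams have three properties.
\begin{enumerate}
\item[(a)] $\kappa(\ep,\pi,0)$ is self-conjugate, since
$\delta_{B-1}+(1^B)=\delta_B$.
\item[(b)] If $\bar\ep\le\ep$, and the partitions $\xi_j$ have total size
$u+\ep-\bar\ep$, then
$$\kappa(\ep,\pi,0)\in\kappa(\bar\ep,\pi,u)\cdot\prod_j\xi_j.$$
\item[(c)] Let $\kappa=\kappa(\ep,\pi,u)$, and let $\gamma_1,\dots,\gamma_5$
be any partitions of $T_{2d}$, $T_d$, $T_d$, $T_{B-1}$, $T_B$. Then the
following triple is positive:
$$\big(\kappa,\ \kappa,\ \gamma_1+\dots+\gamma_5+(\ep+4+B-u)\big).$$
\end{enumerate}
For (b), the difference of the two diagrams consists of the last boxes of
rows $B-u+1,\dots,B$, and possibly the box $(d+1,d+1)$. These lie in
distinct rows and distinct columns. So the skew Schur function is a power
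of $s_1$, and it contains every Schur function of its degree. Property (c)
follows from Theorem \ref{saxl}, by the patterns $(+,+,+)$ and
$(\cup,\cup,+)$.

Put $\pi_x=(2)$ for $x\in X_1$ and $\pi_x=(1,1)$ for $x\notin X_1$. Let
$\kappa_x=\kappa(\ep_x,\pi_x,0)$. Its size is $a_0+\ep_x$, where
$$a_0=T_{2d}+2T_d+2T_B+4\equiv d\equiv a\pmod 2.$$
We have $T_{2d}+2T_d\le24t_r$ and $\sum_{i<r}t_i\le t_r/2$. Hence, for
large $n$,
\begin{equation}\label{small}
a_0+2(6m+3)\sum_{i<r}t_i\le20mt_r+2T_B+4\le\frac a{4m}.
\end{equation}
Apply (\ref{digits}) to the nonnegative integer
$(a-a_0)/2-6m\sum_{i<r}t_i$. Together with (\ref{small}), this gives
integers $A_0,\dots,A_r$ such that
\begin{equation}\label{stock}
\begin{gathered}
a=a_0+2\sum_{i=0}^rA_it_i,\\
6m\le A_i\le6m+3\quad(i<r),\qquad 2A_rt_r\ge a\Big(1-\frac1{4m}\Big).
\end{gathered}
\end{equation}

To \emph{attach a wing of type} $i$ to $\mu$ is to replace $\mu$ by
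$(\mu+\delta_{2^i})\cup\delta_{2^i}$. Define $\la^x$ by attaching to
$\kappa_x$ exactly $A_i$ wings of type $i$, for each $i\le r$. By
(\ref{commute}) the order does not matter. Each $\la^x$ is self-conjugate
of size $a+\ep_x$, so $\bla=(\la^x)$ has total size $n$.

\begin{proposition}\label{label}
Let $\bal$ have total size $n$, with $c(\bal)=0$. Suppose that $\bal$ has
a component $\alpha^{z_0}$ of maximal size with $z_0\in Z$. Then there is
a labeling for $(\bla,\bal)$.
\end{proposition}

\begin{proof}
If the Durfee square of a diagram has side $s$, then the first $s$ rows
and the first $s$ columns together cover it. Since the $\la^x$ are
self-conjugate, the substitution
\begin{equation}\label{flip}
(\sigma_e,\tau_e,\nu_e)\longmapsto(\sigma_e,\tau_e',\nu_e')
\end{equation}
exchanges the labelings for $\bal$ with those for its transpose. So we may
assume that the rows of $\alpha^{z_0}$ which meet its Durfee square contain
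at least half of its boxes.

\smallskip
\emph{Cutting the components.} Let $s$ be the side of the Durfee square of
$\alpha^z$. Among any $2m$ integers, some nonempty subfamily has sum
divisible by $2m$. So among the rows of $\alpha^z$ below row $s+1$ we can
select all but fewer than $2m$, with total length divisible by $2m$. If
this total is at least $\max(N_0,s^{3/2})$, let $\bar\beta^z$ be the
partition whose columns are the selected rows. Otherwise let $\bar\beta^z$
be empty. Define $\beta^z$ by
$$\alpha^z=\beta^z\cup(\bar\beta^z)'.$$
We call $\beta^z$ and $\bar\beta^z$ the \emph{pieces} of color $z$.

If $\bar\beta^z$ is nonempty, then $|\bar\beta^z|\ge N_0$ and
$\ell(\bar\beta^z)\le s\le|\bar\beta^z|^{7/8}$. The piece $\beta^z$ contains
the first $s+1$ rows of $\alpha^z$. So $|\beta^z|\ge s^2$, and
$$\ell(\beta^z)\le s+2m+\max(N_0,s^{3/2}).$$
By (\ref{N1}), $\ell(\beta^z)\le|\beta^z|^{7/8}$ whenever
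$|\beta^z|\ge N_1$. Also $|\beta^{z_0}|\ge n/(2m)$.

\smallskip
\emph{Allotting the wings.} To each piece other than $\beta^{z_0}$ we
associate an integer $q\ge0$. For $\bar\beta^z$ it is given by
$|\bar\beta^z|=2mq$. For $\beta^z$ with $z\ne z_0$ it is given by
$|\beta^z|=2mq+c_z$, where
$$c_z=|\beta^z|\ \text{ if }|\beta^z|<N_1,\qquad
1\le c_z\le2m\ \text{ otherwise.}$$
Allot $e_i(q)$ wings of type $i$ to the piece. There are enough wings of
each type $i<r$, because there are fewer than $2m$ such pieces. There are
enough of type $r$, because the sum over these pieces satisfies
$$2\sum q\le\frac{n-|\beta^{z_0}|}{m}\le(a+1)\Big(1-\frac1{2m}\Big)
\le2A_rt_r$$
by (\ref{stock}). Allot all remaining wings to $\beta^{z_0}$.

\smallskip
\emph{Placing the remainders.} By (\ref{almost}), the function
$x\mapsto\ep_x-\ep_{x+z_0}$ has the form $\mathbf 1_v-\mathbf 1_{v'}$,
possibly with $v=v'$. Multiplying by $x$ and summing gives
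$v-v'=|E|z_0=nz_0$. Let $y_1,\dots,y_C$ be a list containing each
$z\ne z_0$ exactly $c_z$ times. Then $C\le B$. Define
$$x_1=v,\qquad x_{j+1}=x_j+y_j-z_0.$$
Since $c_z\equiv|\alpha^z|\pmod m$, this walk ends at
$x_{C+1}=v+c(\bal)-nz_0=v'$. For $z\ne z_0$, let $c_{x,z}$ be the number of
$j\le C$ with $(x_j,y_j)=(x,z)$. Then $\sum_xc_{x,z}=c_z$. Put
$$P_x=\sum_{z\ne z_0}c_{x,z},\qquad Q_y=\sum_{z\ne z_0}c_{y-z,z}.$$
Here $P_x$ counts the occurrences of $x$ among $x_1,\dots,x_C$, and
$Q_{x+z_0}$ counts those among $x_2,\dots,x_{C+1}$. Hence
$P_x-Q_{x+z_0}=\ep_x-\ep_{x+z_0}$. With
$\bar\ep_x=\min(\ep_x,\ep_{x+z_0})$, we can therefore define
\begin{equation}\label{ux}
u_x=P_x-(\ep_x-\bar\ep_x)=Q_{x+z_0}-(\ep_{x+z_0}-\bar\ep_x).
\end{equation}
One of the two parentheses vanishes, so $0\le u_x\le B$.

\smallskip
\emph{Filling the bins.} For each piece we form sets of bins $I_x$,
$x\in X$. Every wing of type $i$ allotted to the piece contributes two
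bins of capacity $t_i$ to every $I_x$. The pieces $\beta^z$ also have
\emph{initial} bins. If $z\ne z_0$, there is one initial bin in $I_x$, of
capacity $c_{x,z}$. If $z=z_0$, there are five with the capacities listed
in (c), and $\bar\ep_x+4+B-u_x$ more of capacity one.

The capacities add up to the size of the piece. This is clear except for
$\beta^{z_0}$. For that piece it follows by subtraction, because by
(\ref{ux}) the sets $I_x$ of all the pieces together have capacity
$|\la^x|$. We claim that every piece admits contents as in the conclusion
of Lemma \ref{pack}.

There is nothing to prove for an empty piece. If $z\ne z_0$ and
$|\beta^z|<N_1$, each $I_x$ consists of a single bin. We then take any
constituent of the restriction of $S^{\beta^z}$ to $\prod_xS_{c_{x,z}}$.

Any other piece except $\beta^{z_0}$ has size $N\ge N_0$ and at most
$N^{7/8}$ rows. Its integer $q$ satisfies $N/(2m)-1\le q\le\min(N,a)$. Let
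$j$ be the largest index with $e_j(q)\ne0$. Then $j\le\log_3N$,
$t_j\ge q/(4K)$ and $e_j(q)\le4K$. So the total number of bins is at most
$m(6\log_3N+8K+1)$, and every $I_x$ has a bin of capacity $t_j$. By
(\ref{N0}), Lemma \ref{pack} applies.

Finally, $\beta^{z_0}$ has at most $n^{7/8}$ rows and $O(\log n)$ bins,
with a constant depending only on $m$. Each $I_x$ has a bin of capacity
$T_{2d}>a/(4K)$. So Lemma \ref{pack} applies for large $n$. This proves
the claim.

\smallskip
\emph{Building the labeling.} Let $\gamma_{x,z}$ be the sum of the contents
of the initial bins in the set $I_x$ of $\beta^z$. Start by giving the edge
$(x,x+z)$ the triple
\begin{equation}\label{start}
\begin{cases}
\big(\kappa(\bar\ep_x,\pi_x,u_x),\ \kappa(\bar\ep_x,\pi_x,u_x),\
\gamma_{x,z}\big)&\text{if } z=z_0,\\[2pt]
\big((c_{x,z}),\ \gamma_{x,z},\ \gamma_{x,z}\big)&\text{if } z\ne z_0.
\end{cases}
\end{equation}
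These triples are positive, the first by (c). Since $z_0\in X_1$, we have
$\pi_{x+z_0}=\pi_x$. So (b) and (\ref{ux}) show that (\ref{vertex}) holds
with the $\kappa_x$ in place of the $\la^x$.

Now go through the wings one at a time, taking first those allotted to the
$\beta^z$ and then those allotted to the $\bar\beta^z$. For a wing of type
$i$, put $\delta=\delta_{2^i}$, and let $\gamma,\tilde\gamma$ be the
contents of its two bins in $I_x$. If the wing is allotted to $\beta^z$,
replace the triple $(\sigma,\tau,\nu)$ on the edge $(x,x+z)$, for every
$x$, by
$$\big((\sigma+\delta)\cup\delta,\ \ (\tau+\delta)\cup\delta,\ \
\nu+\gamma+\tilde\gamma\big).$$
If it is allotted to $\bar\beta^z$, replace the triple by
$$\big((\sigma+\delta)\cup\delta,\ \ (\tau\cup\delta)+\delta,\ \
\nu\cup\gamma'\cup\tilde\gamma'\big).$$
Positivity is preserved, by Theorem \ref{saxl} and Lemma \ref{semi}(2).

Such a step changes exactly one factor in each of the products in
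(\ref{vertex}). Apply Lemma \ref{semi}(1), with empty partitions in the
other factors, and use (\ref{commute}). It follows that these relations
persist when the wing is attached to their left sides. So after the last
step (\ref{vertex}) holds for $\bla$.

At the end, $\nu_{(x,x+z)}=\rho_x\cup\bar\rho_x'$, where $\rho_x$ and
$\bar\rho_x$ are the sums of the contents of $I_x$ for $\beta^z$ and for
$\bar\beta^z$. By the claim, $\beta^z\in\prod\rho_x$ and
$(\bar\beta^z)'\in\prod\bar\rho_x'$. Lemma \ref{semi}(1) now gives
(\ref{color}).
\end{proof}

\medskip
\noindent{\bf Restriction to $G(m,p,n)$.}\quad
The center of $G'$ is the group of scalar matrices annihilated by $nY$. So
an irreducible representation of $G'$ which is trivial on the center
occurs in some $V_\bal$ with $c(\bal)\in nY$. Twisting by a suitable
$\eta_y$, $y\in Y$, we arrange that $c(\bal)=0$. Twists by $hX$ preserve
this, and $Z+hX=X$. So we may also assume that $\bal$ satisfies the
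hypothesis of Proposition \ref{label}. It suffices to find an irreducible
$G'$-module $U$ such that $\End U$ contains the restriction of every such
$V_\bal$. Write $V=V_\bla$.

Suppose first that $m\nmid n$. The integer $m/m_1$ divides $\gcd(p,n)$ and
is prime to $m_1$. Hence $m_1\nmid n$. Then $X_1$ is the only coset partly
filled by $E$, and $E$ meets it in a proper arc. So no nonzero translation
preserves $E$, and none preserves $\bla$. By (\ref{cliff}), $V$ is
irreducible under $G'$. By Propositions \ref{mackey} and \ref{label} we can
take $U=V$.

Suppose now that $m\mid n$. Then $E$ is empty, $Y=hX$, and the group of
translations preserving $\bla$ is $X_1$. If $h=1$, then $X_1=0$ and we
again take $U=V$. So let $h>1$. There is an operator $R$ on $V$ with
$$wRw^{-1}=\eta_{z_1}(w)R\quad(w\in G),\qquad R^{m_1}=1.$$
Since $Y\cap X_1=hX_1$, formula (\ref{cliff}) identifies $\End_{G'}V$ with
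the group algebra of the cyclic group generated by $R^h$. So the space $U$
of vectors fixed by $R^h$ is an irreducible $G'$-module.

Left and right multiplication by powers of $R^h$ define an action of
$\Gamma=hX_1\times hX_1$ on $\End V$. It commutes with $G'$, and its
invariants are $\End U$. The operator $R$ commutes with $S_n$ and adds
$z_1$ to each coordinate of a weight. Hence $\Gamma$ permutes the modules
$M_\Delta$, through its free action on edges by translation. If $\Delta$
has trivial stabilizer, then averaging over $\Gamma$ embeds $M_\Delta$ in
$\End U$.

We obtain such a labeling from the following observation.
\emph{If two labelings $\Delta,\tilde\Delta$ differ at an edge $e$, and
agree on the rest of $e+\Gamma$, then one of them has trivial stabilizer.}
Indeed, suppose that they are fixed by nonzero elements $g$ and $\tilde g$
respectively. Then
\begin{align*}
\Delta(e)&=\Delta(e+g)=\tilde\Delta(e+g)=\tilde\Delta(e+g+\tilde g),\\
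\tilde\Delta(e)&=\tilde\Delta(e+\tilde g)=\Delta(e+\tilde g)
=\Delta(e+g+\tilde g).
\end{align*}
Whether or not $g+\tilde g=0$, this gives $\Delta(e)=\tilde\Delta(e)$, a
contradiction.

The substitution (\ref{flip}) preserves stabilizers. So in the first two
cases below we can keep the normalization and the notation of the proof of
Proposition \ref{label}. Note that the operations $\mu\mapsto\mu+\theta$
and $\mu\mapsto\mu\cup\theta$ are injective. Different starting triples on
an edge therefore lead to different final triples.

\smallskip
\emph{Case 1: some $\alpha^z$ with $z\ne z_0$ is nonempty.} Then
$c_z\ge1$, so $u_x=P_x\ge1$ for some $x$. The diagram
$\kappa=\kappa(0,\pi_x,u_x)$ is obtained from the self-conjugate diagram
$\kappa_x=\kappa_{x+z_0}$ by removing boxes above the diagonal. Hence
$\kappa'\ne\kappa$, and (b) holds for $\kappa'$ as well. On the single
edge $(x,x+z_0)$, start with $(\kappa',\kappa',\gamma_{x,z_0})$ in place of
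(\ref{start}). This gives a second labeling for $(\bla,\bal)$, which
differs from the first only at that edge. The observation applies.

\smallskip
\emph{Case 2: $|\alpha^{z_0}|=n$, and $\alpha^{z_0}$ is neither a row nor a
column.} Then $\beta^{z_0}$ contains $(2,1)$. Write
$\beta^{z_0}=\xi+\beta^\circ$, where $\xi$ consists of the first two
columns. Reduce the bin of capacity $T_{2d}$ in $I_0$ by $2$, and the one
in $I_{z_1}$ by $|\xi|-2$. Since $|\xi|\le2n^{7/8}$, Lemma \ref{pack} still
applies to $\beta^\circ$ with these capacities. Fix the resulting
contents.

For each $\theta\in\{(2),(1,1)\}$ there is a partition $\theta^*$ with
$\xi\in\theta\cdot\theta^*$. Add $\theta$ and $\theta^*$ to the contents of
the two reduced bins. By Lemma \ref{semi}(1), each choice of $\theta$
gives valid contents for $\beta^{z_0}$. The two resulting labelings differ
at the edge $(0,z_0)$, and otherwise at most at $(z_1,z_1+z_0)$. These
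edges lie in different $\Gamma$-orbits, because $z_1\notin hX_1$. The
observation applies again.

\smallskip
\emph{Case 3: $V_\bal$ is $\eta_{z_0}$ or $\eta_{z_0}\otimes\sgn$.} The
$\la^x$ are self-conjugate, so there is an invertible operator $J$ on $V$
with $wJw^{-1}=\sgn(w)J$. By Schur's lemma, $J^2$ is a scalar and
$RJ=\zeta JR$ for a scalar $\zeta$. Thus $\zeta^2=\zeta^{m_1}=1$. Since $h$
and $m_1$ have the same parity, $\zeta^h=1$. So $J$, like $R$, commutes
with $R^h$ and preserves $U$. Write $z_0=jz_1$. The restrictions of $R^j$
and $R^jJ$ to $U$ span copies of $\eta_{z_0}$ and $\eta_{z_0}\otimes\sgn$
in $\End U$.

\smallskip
Thus $U$ is universal, and Theorem \ref{main} is proved. \qed

\medskip
\noindent{\bf Type B.}\quad
For the second assertion of Theorem \ref{weyl}, let $m=2$ and $n=2a$ with
$a\ne2,4,9$. By \cite{O}, the group $S_a$ has a universal representation
$S^\la$. We show that $V_{(\la,\la)}$ is universal.

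Every partition $\alpha$ of even size satisfies $\alpha\in\nu\cdot\nu$ for
some $\nu$. To see this, arrange its columns in pairs whose lengths have
equal parity, allowing an empty column. If $i+j=2k$, then
$(1^i)+(1^j)\in(1^k)\cdot(1^k)$ by Pieri's rule. Add these relations by
Lemma \ref{semi}(1).

Let $c(\bal)=0$. Then $\alpha^0$ and $\alpha^1$ have even size, so
$\alpha^z\in\nu_z\cdot\nu_z$ with $|\nu_0|+|\nu_1|=a$. The restriction of
$S^\la\otimes S^\la$ to $S_{|\nu_0|}\times S_{|\nu_1|}$ contains every
irreducible representation of this subgroup. Hence there are positive
triples $(\sigma_z,\tau_z,\nu_z)$ with $\la\in\sigma_0\cdot\sigma_1$ and
$\la\in\tau_0\cdot\tau_1$. Give both edges of color $z$ the triple
$(\sigma_z,\tau_z,\nu_z)$. This is a labeling for $((\la,\la),\bal)$, and
Proposition \ref{mackey} completes the proof of Theorem \ref{weyl}. \qed

Some small ranks do have to be excluded. If $V_{(\la,\mu)}$ is universal
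for $B_n$, then it is fixed by $\sgn$, so $\la$ and $\mu$ are
self-conjugate. By (\ref{var}) their sizes differ by at most one. There is
no self-conjugate partition of $2$, so $B_3$, $B_4$ and $B_5$ have no
universal representation.

\end{document}
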